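\documentclass[10pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[paper=a4paper, left=1.3in, right=1.3in, top=1.2in, bottom=1.4in]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\scal}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
\begin{large}
ON THE STRONG LOG-CONCAVITY OF SECTIONS\\ OF THE CROSS-POLYTOPE AND OF $\ell_p$ BALLS
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
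\end{center}

\bigskip

\begin{footnotesize}
\begin{center}
\parbox{0.8\textwidth}{
\noindent\textbf{Abstract.}
Nayar and Tkocz proved that the volume of a central section of a dilated cross-polytope is log-concave in the logarithms of the dilation factors. We determine the Hessian of the log-volume up to universal constants, in terms of a graph Laplacian read off from the Lewis position of the section. The same dimension-free estimate holds for $B_p^n$ when $1\le p<4$, and it fails for every $p>4$.
}
\end{center}

\bigskip

\noindent {\em 2020 Mathematics Subject Classification.} Primary 52A40; Secondary 60E15

\noindent {\em Key words.} cross-polytope, volume of sections, Lewis weights, logarithmic Brunn-Minkowski inequality
\end{footnotesize}

\bigskip

\section{Introduction}

Let $B_p^n$ be the unit ball of $\ell_p^n$, let $H$ be a subspace of $\R^n$ of dimension $k\ge1$, and put
\[
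F(t)=\vol_H\left(\diag(e^{t_1},\ldots,e^{t_n})B_p^n\cap H\right),\qquad t\in\R^n.
\]
For $p=\infty$, the log-concavity of all these functions is a form of the logarithmic Brunn-Minkowski inequality (see \cite{BLYZ,Sar}). Nayar and Tkocz \cite{NT} proved that $F$ is log-concave for $p=1$ and conjectured the same for $p>1$. The case $p=\infty$ has recently been settled in the preprint \cite{OAI}, and their conjecture follows from it. Indeed, the identity $e^{-|x|^p}=\int_\R \mathbf 1_{\{|x|\le e^s\}}pe^{ps-e^{ps}}\dd s$ expresses $F$ as the convolution of its analogue for the cube with a log-concave function.

So the sign of
\[
\cK_t(c)=-\frac{\dd^2}{\dd u^2}\Big|_{u=0}\log F(t+uc),\qquad c\in\R^n,
\]
is known. The purpose of this note is to find its size.

From now on $1\le p<\infty$. We assume that no coordinate vanishes on $H$, since such coordinates do not affect $F$. Let $H_t=\diag(e^{-t_i})H$. By Lewis' theorem \cite{Lew} (see also \cite{CP}), there are unique positive weights $w_i=w_i(t)$ such that the orthogonal projection $\Pi(t)$ onto $\diag(w_i^{1/2-1/p})H_t$ has diagonal entries $w_i$. Set
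\[
\cR_t(c)=\sum_{i<j}\Pi_{ij}(t)^2(c_i-c_j)^2 .
\]

\begin{theorem}\label{thm:main}
{\rm (a)} For $1\le p\le 2$, and in particular for the cross-polytope, all $n,H,t,c$ satisfy
\[
\tfrac1{26}\,\cR_t(c)\le\cK_t(c)\le47\,\cR_t(c).
\]
{\rm (b)} For $1\le p<4$ there is a constant $\kappa_p$, depending only on $p$, such that all $n,H,t,c$ satisfy
\[
\kappa_p^{-1}\,\cR_t(c)\le\cK_t(c)\le\kappa_p\,\cR_t(c).
\]
{\rm (c)} For $p>4$, neither inequality in {\rm (b)} holds with a constant depending only on $p$.
\end{theorem}

Thus for $p<4$ log-concavity improves to a lower bound which has the right order for every subspace and every direction. In particular, $\cK_t(c)=0$ exactly when $\diag(c)H\subset H$. We have not decided the endpoint $p=4$, and the constants in (a) are not meant to be optimal.

Theorem \ref{thm:main} has a global form. Let $L(t)$ be the volume of the Lewis ellipsoid of the section, $\{x\in H,\ \sum w_i^{1-2/p}e^{-2t_i}x_i^2\le1\}$.

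\begin{corollary}\label{cor:lewis}
For $1\le p<4$, the function $F/L^{1/(4\kappa_p)}$ is log-concave and $F/L^{\kappa_p}$ is log-convex. Hence, for all $t$ and $c$, the deficit $\log\frac{F(t)^2}{F(t+c)F(t-c)}$ is comparable to the same deficit for $L$.
\end{corollary}

For $p\le2$ we can say more. Let $X$ be the random vector in $H_t$ with density proportional to $\exp(-\sum|x_i|^p)$.

\begin{theorem}\label{thm:super}
Let $1\le p\le2$ and let $G$ be a centred Gaussian vector with the same covariance as $X$. Then, for $i\ne j$,
\begin{equation}\label{eq:entry}
\partial_i\partial_j\log F(t)\ge p^2\Cov(|G_i|^p,|G_j|^p)\ge0,
\end{equation}
and the constant $p^2$ is optimal. Moreover, for all $t,c\in\R^n$,
\begin{equation}\label{eq:global}
F(t)^2\ge F(t+c)F(t-c)\exp\Big(\frac1{52}\sum_{i<j}\Pi_{ij}(t)^2\frac{(c_i-c_j)^2}{2+|c_i-c_j|}\Big).
\end{equation}
For every $p>2$, the mixed derivatives of $\log F$ can be negative.
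\end{theorem}

We reduce both bounds of Theorem \ref{thm:main} to one commutator estimate. For $p\le2$ we prove it with Gaussian mixtures, as in \cite{ENT,NT}, and the FKG inequality. This combination is due to Sellke \cite{Sel}, whose correlation inequality already yields the nonnegativity of the derivatives in \eqref{eq:entry}. For $p>2$ we follow the moment map argument of \cite{OAI}. The new point there is to keep its remainder terms and bound them from below. The preprints \cite{OAI,LLSY} are needed only for $2<p<4$, through the facts (M1) and (M2) stated below.

\section{Proofs}

\subsection{Auxiliary results}

We write $M[x]=\scal{Mx}{x}$ and $C=\diag(c)$, and $\|\cdot\|_q$ is the $L_q$ norm of a random variable. Replacing $H$ by $H_t$ translates $F$ and multiplies it by a constant. So we take $t=0$ and write $\cK$, $\cR$ for $\cK_0(c)$, $\cR_0(c)$.

A nonzero linear form $\xi$ in $X$ has an even log-concave density $f$. The standard comparison with the exponential distribution (see \cite{Bor}) gives
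\begin{equation}\label{eq:borell}
f(0)\,\E|\xi|\le\tfrac12,\qquad \E|\xi|^q\le\Gamma(q+1)(\E|\xi|)^q\quad(q\ge1).
\end{equation}

\begin{lemma}\label{lm:hess}
For $i\ne j$ we have $\partial_i\partial_j\log F(0)=K_{ij}:=p^2\Cov(|X_i|^p,|X_j|^p)$, and
\[
\cK=p^2\sum c_i^2\E|X_i|^p-p^2\Var\Big(\sum c_i|X_i|^p\Big)=\sum_{i<j}K_{ij}(c_i-c_j)^2 .
\]
\end{lemma}
\begin{proof}
Differentiate $\Gamma(1+k/p)F(t)=\int_H\exp(-\sum e^{-pt_i}|x_i|^p)\dd x$ twice. The last equality holds because, by homogeneity of volume, the rows of $\nabla^2\log F$ sum to zero.
\end{proof}

Write $H=\{(\scal{z}{v_i})_{i\le n},\ z\in\R^k\}$. For $d\in(0,\infty)^n$ let $\Pi_d$ be the orthogonal projection onto $\diag(\sqrt{d_i})H$, and put
\[
M_d=\sum d_iv_iv_i^T,\qquad q_i(d)=M_d^{-1}[v_i],\qquad R_d=\|(I-\Pi_d)C\Pi_d\|_\HS^2 .
\]
Then $(\Pi_d)_{ij}=\sqrt{d_id_j}\scal{M_d^{-1}v_i}{v_j}$ and $R_d=\sum_{i<j}(\Pi_d)_{ij}^2(c_i-c_j)^2$. Each $q_i$ is nonincreasing and homogeneous of degree $-1$. With $\ell_i=w_i^{1/p}$ and $d_i^*=\ell_i^{p-2}$, the definition of the Lewis weights gives
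\begin{equation}\label{eq:lewis}
\ell_i^2=q_i(d^*),\qquad \cR=R_{d^*}.
\end{equation}

\begin{lemma}\label{lm:weights}
If $0<a\le d_i/d_i'\le b$ for all $i$, then $\frac ab R_{d'}\le R_d\le\frac baR_{d'}$.
\end{lemma}
\begin{proof}
Let $O$ be the $n\times k$ matrix with rows $\sqrt{d_i}M_d^{-1/2}v_i$. Its columns form an orthonormal basis of the range of $\Pi_d$. Hence
\[
R_d=\min_A\|CO-OA\|_\HS^2=\min_B\sum d_iM_d^{-1}[c_iv_i-Bv_i],
\]
with minima over $k\times k$ matrices. The claim is clear from the last expression.
\end{proof}

For the rest of this section we choose
\[
\sigma_i=\sqrt{\pi/2}\,\E|X_i|,\qquad d_i=\sigma_i^{p-2},\qquad V=\diag(\sqrt{d_i})H,\qquad Z_i=\sqrt{d_i}X_i .
\]
Let $a_i$ be the columns of $\Pi_d$, so that $\sum a_ia_i^T$ is the identity on $V$. The vector $Z$ has density proportional to $e^{-U}$ on $V$, where $U(x)=\sum\psi_i(x_i)$ and $\psi_i(r)=|r/\sqrt{d_i}|^p$. Let $\Sigma$ be its covariance operator on $V$, and note that
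\begin{equation}\label{eq:diag}
aI\preceq\Sigma\preceq bI\quad\Longrightarrow\quad a\,q_i(d)\le\E X_i^2\le b\,q_i(d).
\end{equation}
For $p>1$ put
\[
S_i=\psi_i'(Z_i),\qquad h_i=\psi_i''(Z_i)=p(p-1)|X_i/\sigma_i|^{p-2},\qquad T=\E ZS^T .
\]
Then $\nabla U=\sum S_ia_i$ and $\nabla^2U=\sum h_ia_ia_i^T$, and Lemma \ref{lm:hess} becomes
\begin{equation}\label{eq:K}
\cK=\sum c_i^2\E(h_iZ_i^2+S_iZ_i)-\Var\Big(\sum c_iS_iZ_i\Big).
\end{equation}

\begin{lemma}\label{lm:reduction}
Let $p>1$. Suppose that $\E h_i\le\alpha$ and $\E h_i\xi^2\le\alpha\E\xi^2$ for all $i$ and all linear forms $\xi$. Suppose also that $\Sigma\preceq\beta I$ and $\|CT-TC\|_\HS^2\le\gamma\cK$, where $\gamma>0$. Then $\Sigma\succeq\alpha^{-1}I$ and
\[
\gamma^{-1}R_d\le\cK\le\alpha\beta R_d+\sqrt{\gamma\cK R_d}.
\]
\end{lemma}
\begin{proof}
Integration by parts gives $\E Z\nabla U^T=I$ on $V$ and $\E\nabla U\nabla U^T=\E\nabla^2U\preceq\alpha I$. By the Cauchy-Schwarz inequality, $\Sigma\succeq\alpha^{-1}I$. The first identity also shows that $T$ is a projection onto $V$. Therefore
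\[
E:=(I-\Pi_d)C\Pi_d=(I-\Pi_d)(CT-TC)\Pi_d ,
\]
and the lower bound follows.

Let $A=\Pi_dC$, acting on $V$. Up to a constant factor, $F(uc)=\int_V\exp(-\sum\psi_i(e^{-uc_i}x_i))\dd x$. Substituting $e^{uA}x$ for $x$ and using Jensen's inequality, we get
\[
\log\frac{F(uc)}{F(0)}\ge u\tr A+\Theta(0)-\Theta(u),\qquad\Theta(u)=\sum\E\psi_i\big(e^{-uc_i}(e^{uA}Z)_i\big),
\]
with equality at $u=0$. Since $|r|^{p-2}$ is locally integrable, $\Theta$ may be differentiated twice under the expectation. On $V$ we have $C-A=E$ and $C^2-2CA+A^2=CE-EC$. Thus
\[
\cK\le\Theta''(0)=\sum\E h_i(EZ)_i^2+\tr\big((CE-EC)T\big).
\]
The sum is at most $\alpha\E|EZ|^2\le\alpha\beta R_d$. The trace equals $\tr(E(TC-CT))$, which is at most $\sqrt{\gamma\cK R_d}$.
\end{proof}

The next lemma serves the case $p\le2$. Its proof follows \cite{Sel}.

\begin{lemma}\label{lm:fkg}
Let $1\le p\le2$. There is a random vector $Y$ such that $X$ is centred Gaussian given $Y$, with the following property. For nonzero linear forms $\xi,\eta$ in $X$, with conditional standard deviations $s_\xi,s_\eta$, and for $a,b\ge0$,
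\[
\E s_\xi^as_\eta^b\ge\E s_\xi^a\,\E s_\eta^b,\qquad\E s_\xi^as_\eta^{-b}\le\E s_\xi^a\,\E s_\eta^{-b}.
\]
\end{lemma}
\begin{proof}
For $p=2$ take $Y$ constant. For $p<2$ we have $e^{-|x|^p}=\int_0^\infty e^{-yx^2/2}g(y)\dd y$, where $g$ is a one-sided stable density. So we can take $Y$ with density proportional to $(\det M_y)^{-1/2}\prod g(y_i)$, and the conditional covariance in the coordinates $z$ is $M_Y^{-1}$. In particular $s_\xi$ and $s_\eta$ are nonincreasing in $Y$. For $i\neq j$,
\[
\partial_i\partial_j\log\det M_y=-\scal{M_y^{-1}v_i}{v_j}^2\le0 ,
\]
so the density of $Y$ is log-supermodular. By the FKG inequality (see \cite{KR}), bounded nonincreasing functions of $Y$ are nonnegatively correlated. Truncation and monotone convergence finish the proof.
\end{proof}

For $p>2$ we use moment maps. Suppose that $U$ is a smooth even function on $V\cong\R^k$ with $\varepsilon I\preceq\nabla^2U\preceq\varepsilon^{-1}I$, and that $Z$ has density proportional to $e^{-U}$. Let $\delta B=\scal{\nabla U}{B}-\mathrm{div}B$ be the adjoint of the gradient; it acts on matrices row by row. We quote two results.

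\begin{itemize}
\item[(M1)] There is a smooth $\varphi$ with $\varepsilon I\preceq\nabla^2\varphi\preceq\varepsilon^{-1}I$ such that $x=\nabla\varphi(y)$ pushes $e^{-\varphi(y)}\dd y$ forward to the law of $Z$ \cite[Proposition 3.2]{LLSY}. It is unique up to translation \cite{CK}, so we take it even. We put $\tau(x)=\nabla^2\varphi(y)$.
\item[(M2)] The functions $\delta\delta(\tau\nabla^2u\,\tau)$, with $u\in C_c^\infty$ even, are dense in the space of even mean zero functions in $L_2(e^{-U})$ \cite[Sections 4 and 5]{OAI}.
\end{itemize}

The adjoint of $\partial_{y_a}$ is $\partial_{y_a}^*=x_a-\partial_{y_a}$. This gives $\delta\tau=x$ and $\E\tau=\Sigma$ (see \cite{Fat}). Put $\cA f=\delta(\tau\nabla f)=\scal{x}{\nabla f}-\tr(\tau\nabla^2f)$. This is the operator of the Dirichlet form $\E\tau[\nabla f]$, so $(1+\cA)^{-1}$ preserves positivity and contracts every $L_q$.

Part (b) below is the tensor estimate of \cite{OAI} with one more term kept. Bounds like the first two in part (a) go back to Klartag \cite{Kla}.

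\begin{lemma}\label{lm:moment}
{\rm (a)} For every $\theta\in V$,
\[
\E\nabla^2U[\tau\theta]\le\Sigma[\theta],\qquad\E(\tau[\theta])^2\le2(\Sigma[\theta])^2,\qquad\tau^{-1}[\theta]\le(1+\cA)^{-1}(\nabla^2U[\theta]).
\]
{\rm (b)} For $u\in C_c^\infty$ let $W=\tau\nabla^2u\,\tau$, $B=\delta W$ and $P=DB\,\tau-W$, where $DB$ is the Jacobian matrix of $B$. Then $P$ is symmetric and
\[
\E(\delta B)^2\ge\E\nabla^2U[B]+\E\tr(\nabla^2U\,W\tau^{-1}W)+\E\|\tau^{-1/2}P\tau^{-1/2}\|_\HS^2 .
\]
\end{lemma}
\begin{proof}
(a) The Legendre transform $\varphi^*$ has Hessian $\tau^{-1}$ and satisfies
\[
\log\det\nabla^2\varphi^*=\scal{x}{\nabla\varphi^*}-\varphi^*-U+\mathrm{const}.
\]
Put $J_{ab}=\tr\big(\tau(\partial_a\tau^{-1})\tau(\partial_b\tau^{-1})\big)$, so that $J\succeq0$. Differentiating twice gives the first of the identities
\begin{equation}\label{eq:MA}
(1+\cA)\tau^{-1}=\nabla^2U-J,\qquad\cA\tau=\tau-\tau\nabla^2U\tau-\tau J\tau .
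\end{equation}
The second follows from the first, by the rule for differentiating an inverse and the symmetry of $\nabla^3\varphi^*$.

Let $f=\tau[\theta]$. In linear coordinates in which $\tau=I$ at a given point, we have there $\nabla f=-(\partial_\theta\tau^{-1})\theta$ and $J[\theta]=\|\partial_\theta\tau^{-1}\|_\HS^2$. Hence $\tau[\nabla f]\le fJ[\tau\theta]$, and
\[
\cA f\le f-\nabla^2U[\tau\theta]-\tau[\nabla f]/f .
\]
Let $\eta$ be a standard cutoff at a radius tending to infinity. Then $\nabla\eta\to0$ uniformly and $\cA\eta\to0$ boundedly. Recall that $f$ is bounded. Integrating against $\eta$ gives the first bound. Integrating against $\eta^2f$ gives $2\E\tau[\nabla f]\le\E f^2$. The Brascamp-Lieb inequality \cite{BL} for $e^{-\varphi}$ says that $\Var f\le\E\tau[\nabla f]$, and the second bound follows.

The function $g=\tau^{-1}[\theta]-(1+\cA)^{-1}(\nabla^2U[\theta])$ is bounded and smooth, and $(1+\cA)g\le0$. Integrating against $\eta^2g_+$ gives $\E\eta^2g_+^2\le\E g_+^2\tau[\nabla\eta]\to0$. So $g\le0$.

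(b) Let $A=\nabla^2u$. Subscripts on $u$ denote derivatives in $x$, subscripts on $\varphi$ denote derivatives in $y$, and repeated indices are summed. We have $B_a=\partial_{y_c}^*\partial_{y_a}u_c$. Since $\partial_{y_b}\partial_{y_c}^*=\partial_{y_c}^*\partial_{y_b}+\tau_{bc}$, it follows that $P_{ab}=\partial_{y_c}^*\partial_{y_a}\partial_{y_b}u_c$, which is symmetric. Bochner's formula reads $\E(\delta B)^2=\E\nabla^2U[B]+\E\tr(DB\,DB)$, and
\[
\tr(DB\,DB)=\|\tau^{-1/2}P\tau^{-1/2}\|_\HS^2+2\tr(PA)+\tr(\tau A\tau A).
\]
By \eqref{eq:MA} and integration by parts, the difference between the two sides in (b) is the expectation of
\[
2\,\partial_{y_a}\partial_{y_b}u_c\,\partial_{y_c}A_{ab}+\varphi_{abc}\,\partial_{x_c}(A\tau A)_{ab}+\tr(\tau J\tau A\tau A).
\]
This expression is invariant under linear changes of coordinates. At a given point we may thus assume that $\tau=I$ and $A=\diag(\lambda_a)$. It then equals
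\[
\sum_{a,b,c}\Big(2u_{abc}^2+(\lambda_a+\lambda_b+2\lambda_c)u_{abc}\varphi_{abc}+(\lambda_a\lambda_b+\lambda_a^2)\varphi_{abc}^2\Big).
\]
By the symmetry of third derivatives, this is $\frac12\sum_{a,b,c}\big(2u_{abc}+(\lambda_a+\lambda_b)\varphi_{abc}\big)^2\ge0$.
\end{proof}

The difficulty for $p>2$ is that $h_i$ vanishes on the hyperplane $Z_i=0$. To handle it, let $\theta_i=a_i/|a_i|$, let $\chi_i$ be $\scal{Z}{\theta_i}$ truncated to $[-1,1]$, and let $\iota_i$ be the indicator of $\{|\chi_i|=1\}$. Integration by parts in the direction $\theta_i$ gives
\begin{equation}\label{eq:slab}
\E g=\E\big[\iota_ig+\chi_i\big(g\scal{S}{\theta_i}-\scal{\nabla g}{\theta_i}\big)\big]
\end{equation}
for $C^1$ functions $g$ whose gradient has polynomial growth. Note that $\iota_i\le|\chi_i|\le1$.

\begin{lemma}\label{lm:comm}
Replace the $\psi_i$ by smooth even functions whose second derivatives lie between two positive constants. Define $Z,\Sigma,S,h_i,T$ accordingly, and define $\cK$ by \eqref{eq:K}. Suppose that $\Sigma\preceq\kappa I$, $\|h_i\|_4\le\kappa$ and $\chi_i^2\le\kappa h_i$ for all $i$. Then $\|CT-TC\|_\HS^2\le\gamma\cK$, where $\gamma$ depends only on $\kappa$.
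\end{lemma}
\begin{proof}
In this proof $\lesssim$ hides constants depending only on $\kappa$.

\emph{Step 1: the remainder.} Take $u\in C_c^\infty$ even and $W,B,P$ as in Lemma \ref{lm:moment}. Put $e_i=\scal{B}{a_i}-c_iZ_i$, $\zeta_i=(W-c_i\tau)a_i$ and
\[
\cD=\sum\E h_i\big(e_i^2+\tau^{-1}[\zeta_i]\big)+\E\|\tau^{-1/2}P\tau^{-1/2}\|_\HS^2 .
\]
Let $\Phi=\sum c_iS_iZ_i$. Since $\nabla S_i=h_ia_i$, $\delta\tau=Z$ and $\delta W=B$,
\[
\E S_iZ_i=\E h_i\tau[a_i],\qquad\E\Phi\,\delta B=\sum c_i\E h_i\big(Z_i\scal{B}{a_i}+W[a_i]\big).
\]
Expanding the squares, we get from \eqref{eq:K} and Lemma \ref{lm:moment}(b) that
\[
\cD\le\cK+\E(\delta B-\Phi+\E\Phi)^2 .
\]
By (M2), it suffices to show that $\|CT-TC\|_\HS^2\lesssim\cD$ for every $u$.

\emph{Step 2: moment bounds.} Let $g=\scal{b}{S}$ with $b\in\R^n$. Then $\nabla g=\sum b_jh_ja_j$, so $(\nabla^2U)^{-1}[\nabla g]\le\sum b_j^2h_j$. The Brascamp-Lieb inequality for the odd function $g^3|g|$ gives $\E g^8\le16\E g^6\sum b_j^2h_j$. By H\"older's and Minkowski's inequalities, for unit $\theta\in V$,
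\begin{equation}\label{eq:g}
\|g\|_8\lesssim|b|,\qquad\|\scal{\nabla g}{\theta}\|_2\lesssim|b| .
\end{equation}
Let $\bar h_j=(1+\cA)^{-1}h_j$ and $N=\sum\bar h_ja_ja_j^T$. We have $|N\theta|^2\le\sum\bar h_j^2\scal{a_j}{\theta}^2$ and $\|\bar h_j\|_4\le\kappa$. Together with Lemma \ref{lm:moment}(a), this gives
\begin{equation}\label{eq:N}
\tau^{-1}\preceq N,\qquad\E|N\theta|^4\lesssim1,\qquad\E h_j\tau[\theta]\lesssim1,\qquad\E\nabla^2U[\tau\theta]\lesssim1 .
\end{equation}

\emph{Step 3: the commutator.} Since $\E S_j(B-c_jZ)=\E h_j\zeta_j$,
\[
(c_i-c_j)T_{ij}=\scal{\E h_j\zeta_j}{a_i}-\E e_iS_j .
\]
For unit $\theta$ we have $\scal{\E h_j\zeta_j}{\theta}^2\le\E h_j\tau^{-1}[\zeta_j]\cdot\E h_j\tau[\theta]$. So the squares of the first terms sum to $\sum_j|\E h_j\zeta_j|^2\lesssim\cD$.

For the second terms we use duality. Take $b_1,\ldots,b_n\in\R^n$ with $\sum|b_i|^2=1$ and let $g_i=\scal{b_i}{S}$. We need $\sum\E e_ig_i\lesssim\sqrt\cD$. Since $\nabla e_i=\tau^{-1}(\zeta_i+Pa_i)$, formula \eqref{eq:slab} yields
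\begin{align*}
\E e_ig_i={}&\E e_i\big[\iota_ig_i+\chi_i\big(g_i\scal{S}{\theta_i}-\scal{\nabla g_i}{\theta_i}\big)\big]\\
&-\E\chi_ig_i\scal{\tau^{-1}\theta_i}{\zeta_i}-\E\chi_ig_i\scal{\tau^{-1}\theta_i}{Pa_i}.
\end{align*}
By the Cauchy-Schwarz inequality, $\chi_i^2\le\kappa h_i$, \eqref{eq:g} and \eqref{eq:N}, the first two terms on the right are
\[
\lesssim|b_i|(\E h_ie_i^2)^{1/2}\qquad\text{and}\qquad\lesssim|b_i|(\E h_i\tau^{-1}[\zeta_i])^{1/2}.
\]
Their sum over $i$ is $\lesssim\sqrt\cD$.

The third terms sum to $-\E\tr(\Omega^T\tau^{-1}P)$, where $\Omega=\sum\chi_ig_i\theta_ia_i^T$. This is at most $\sqrt\cD\,(\E\tr(\tau^{-1}\Omega\tau\Omega^T))^{1/2}$. Using $\tau^{-1}\preceq N$ and then $2|g_ig_j||a_i||a_j|\le g_i^2|a_j|^2+g_j^2|a_i|^2$, we obtain
\begin{align*}
\tr(\tau^{-1}\Omega\tau\Omega^T)&\le\sum_{i,j}\chi_i\chi_jg_ig_j\scal{N\theta_i}{\theta_j}\scal{\tau a_i}{a_j}\\
&\le\sum_ig_i^2\sum_j|\scal{N\theta_i}{a_j}|\,|\chi_j\scal{\tau\theta_i}{a_j}|
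\lesssim\sum_ig_i^2\,|N\theta_i|\,(\nabla^2U[\tau\theta_i])^{1/2}.
\end{align*}
By H\"older's inequality with exponents $4,4,2$, together with \eqref{eq:g} and \eqref{eq:N}, the expectation of the last sum is $\lesssim\sum|b_i|^2=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}

Let $G,G'$ be jointly Gaussian standard variables with correlation $r$, and let $m_q=\E|G|^q$ for $q>-1$. Then $m_{q+2}=(q+1)m_q$ and $\E G'^2|G|^q=m_q(1+qr^2)$. Expanding in Hermite polynomials,
\begin{equation}\label{eq:mehler}
\Cov(|G|^p,|G'|^p)=\sum_{l\ge1}\omega_lr^{2l},\qquad\omega_l\ge0,\qquad\omega_1=\tfrac12p^2m_p^2 .
\end{equation}
Take $Y$ from Lemma \ref{lm:fkg} and write $s_i=s_{X_i}$. Below, $r$ is the conditional correlation of the two linear forms in question. We have $\E s_i=\sigma_i$, and the density of $X_i$ at zero is $(2\pi)^{-1/2}\E s_i^{-1}$. So \eqref{eq:borell} gives $\E s_i^{-1}\le\pi/(2\sigma_i)$. With Jensen's inequality and \eqref{eq:borell} for $q=2$, we get
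\begin{equation}\label{eq:s}
\E s_i^{2-p}\le d_i^{-1},\qquad\E s_i^{p-2}\le(\pi/2)^{2-p}d_i,\qquad\sigma_i^2\le\E X_i^2\le\tfrac4\pi\sigma_i^2 .
\end{equation}

Assume first that $1<p\le2$. We check the hypotheses of Lemma \ref{lm:reduction} with
\[
\alpha=pm_p(\pi/2)^{2-p},\qquad\beta=\frac2{p^2m_p},\qquad\gamma=2\pi .
\]
We have $\E[h_i|Y]=pm_ps_i^{p-2}/d_i$ and $\E[h_i\xi^2|Y]\le\E[h_i|Y]s_\xi^2$. So the hypotheses involving $\alpha$ follow from Lemma \ref{lm:fkg} and \eqref{eq:s}.

Next let $\xi=\scal{Z}{\theta}$, $\theta\in V$. Conditioning on $Y$ and using Lemma \ref{lm:fkg} and the Cauchy-Schwarz inequality,
\[
\Cov(\xi^2,|X_j|^p)\ge pm_p\E r^2s_\xi^2s_j^p\ge pm_p\frac{(\E rs_\xi s_j)^2}{\E s_j^{2-p}}\ge pm_p(\E\xi Z_j)^2 .
\]
Replacing $U$ by $\lambda U$ multiplies $\E\xi^2$ by $\lambda^{-2/p}$, so $\Cov(\xi^2,U)=\frac2p\E\xi^2$. Summing over $j$ thus gives $\frac2p\Sigma[\theta]\ge pm_p|\Sigma\theta|^2$, that is, $\Sigma\preceq\beta I$.

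Finally, Lemma \ref{lm:fkg} and \eqref{eq:mehler} give
\begin{equation}\label{eq:Kij}
K_{ij}\ge p^2\sum_{l\ge1}\omega_l\,\E(s_is_j)^pr^{2l}.
\end{equation}
On the other hand, $T_{ij}=pm_p\sqrt{d_i/d_j}\,\E rs_is_j^{p-1}$. For $i\ne j$, the Cauchy-Schwarz inequality, Lemma \ref{lm:fkg}, \eqref{eq:s} and the term $l=1$ of \eqref{eq:Kij} yield
\[
T_{ij}^2\le p^2m_p^2\frac{d_i}{d_j}\,\E(s_is_j)^pr^2\cdot\E s_i^{2-p}s_j^{p-2}\le\frac2{p^2}\Big(\frac\pi2\Big)^{2-p}K_{ij}\le\pi K_{ij}.
\]
By Lemma \ref{lm:hess}, $\|CT-TC\|_\HS^2\le2\pi\cK$.

Since $\alpha\beta\le\pi$, Lemma \ref{lm:reduction}, \eqref{eq:diag} and \eqref{eq:s} now give
\[
\frac1{2\pi}R_d\le\cK\le\pi(2+\sqrt3)R_d,\qquad\frac\pi{4\alpha}q_i(d)\le\sigma_i^2\le\beta q_i(d).
\]
All these quantities are continuous in $p$, so the same holds for $p=1$.

To pass to the Lewis weights we use the contraction argument of \cite{CP}. Let $\lambda$ and $\mu$ be the largest and the smallest of the ratios $\sigma_i/\ell_i$. Then $\lambda^{p-2}\le d_i/d_i^*\le\mu^{p-2}$, so by \eqref{eq:lewis} we have $\mu^{2-p}\le q_i(d)/\ell_i^2\le\lambda^{2-p}$. It follows that $\lambda^p\le\beta$ and $\mu^p\ge\pi/(4\alpha)$. Hence $(\lambda/\mu)^{2-p}\le(\lambda/\mu)^p\le4$, and Lemma \ref{lm:weights} gives $\frac14\cR\le R_d\le4\cR$. It remains to note that $8\pi<26$ and $4\pi(2+\sqrt3)<47$. \hfill$\square$

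\subsection{Proof of Theorem \ref{thm:main}(b)}

Let $2<p<4$. Implied constants now depend only on $p$. By \eqref{eq:borell}, $\|h_i\|_4\lesssim1$ and $\E h_i\xi^2\le\|h_i\|_2\|\xi\|_4^2\lesssim\E\xi^2$.

We first bound $\Lambda=\max\{1,\|\Sigma\|_{\mathrm{op}}\}$. Since $|X_i|/\sigma_i\ge|\chi_i|\sqrt{2/(\pi\Lambda)}$ and $p\le4$,
\begin{equation}\label{eq:chi}
\chi_i^2\le|\chi_i|^{p-2}\le\Lambda^{p/2-1}h_i .
\end{equation}
Also $\E\scal{S}{\theta_i}^2=\E\nabla^2U[\theta_i]\lesssim1$. Hence \eqref{eq:slab} implies
\[
(\E g)^2\lesssim\Lambda^{p/2-1}\,\E\big(h_ig^2+|\nabla g|^2\big).
\]
Apply this to $g=\scal{\nabla u}{a_i}$, where $u\in C_c^\infty(V)$, and sum over $i$. For $f=\delta\nabla u$, Bochner's formula gives
\[
|\E fZ|^2=|\E\nabla u|^2\lesssim\Lambda^{p/2-1}\E\big(\nabla^2U[\nabla u]+\|\nabla^2u\|_\HS^2\big)=\Lambda^{p/2-1}\E f^2 .
\]
It is standard that such $f$ are dense among the mean zero functions in $L_2$ (see for instance \cite{CFM}). Taking $f$ linear, we get $\Lambda\lesssim\Lambda^{p/2-1}$. As $p<4$, this means $\Lambda\lesssim1$.

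Now choose smooth even $\psi_{i,\varepsilon}$ with $\psi_{i,\varepsilon}(0)=0$ and
\[
\varepsilon\le\psi_{i,\varepsilon}''-\min\{\psi_i'',1/\varepsilon\}\le2\varepsilon .
\]
By dominated convergence, the corresponding $\Sigma$, $\|h_i\|_4$, $T$ and $\cK$ tend to the original ones as $\varepsilon\to0$. Since $\chi_i^2\le1$, inequality \eqref{eq:chi} persists for $\varepsilon\le1$. Thus for small $\varepsilon$ Lemma \ref{lm:comm} applies with $\kappa$ depending only on $p$, and in the limit $\|CT-TC\|_\HS^2\lesssim\cK$.

By Lemma \ref{lm:reduction}, $\cK$ is comparable to $R_d$. By the same lemma, \eqref{eq:diag} and \eqref{eq:borell}, $\sigma_i^2$ is comparable to $q_i(d)$. Let $\lambda=\max_i|\log(\sigma_i/\ell_i)|$. Then \eqref{eq:lewis} gives $|\log(q_i(d)/\ell_i^2)|\le(p-2)\lambda$, and so $2\lambda\le O(1)+(p-2)\lambda$. Using $p<4$ again, $\lambda\lesssim1$. Lemma \ref{lm:weights} finishes the proof. \hfill$\square$

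\section{Exponents larger than four}

Here we prove Theorem \ref{thm:main}(c) by iterating a construction which amplifies the discrepancy between the covariance and the Lewis ellipsoid. Let $p>4$.

Take nonzero vectors $v_1,\ldots,v_n$ spanning $\R^k$, let $U(z)=\sum|\scal{z}{v_i}|^p$, and let $Z$ have density proportional to $e^{-U}$. By \eqref{eq:lewis}, the matrix $A=M_{d^*}^{-1}$, which we call the Lewis matrix, is the unique positive definite solution of
\begin{equation}\label{eq:A}
A^{-1}=\sum A[v_i]^{p/2-1}v_iv_i^T .
\end{equation}
This is the critical point equation of $\frac2p\sum A[v_i]^{p/2}-\log\det A$, whose Hessian is positive definite. So the implicit function theorem applies to perturbations of \eqref{eq:A}.

Call a random variable $\xi$ \emph{attainable} if it is distributed as $\scal{Z}{v}$ for some such system and some $v$ with $A[v]=1$. Append $v_{n+1}=\varepsilon v$ and take $c=(0,\ldots,0,1)$. As $\varepsilon\to0$, Lemma \ref{lm:hess} gives $\cK\sim p^2\varepsilon^p\E|\xi|^p$, while $\cR=w_{n+1}(1-w_{n+1})\sim\varepsilon^p$. Attainable laws are log-concave, so their weak convergence implies convergence of moments. It therefore suffices to show that their weak closure $\mathcal S$ contains centred Gaussian laws with arbitrarily large and with arbitrarily small variance.

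We claim that for every nondegenerate $\xi$ with law in $\mathcal S$,
\begin{equation}\label{eq:step}
N\Big(0,\frac1{p(p-1)\E|\xi|^{p-2}}\Big)\in\mathcal S .
\end{equation}
We may assume that $\xi=\scal{Z}{v}$ is attainable. On $(\R^k)^m\times\R$ consider the system with potential
\[
\sum_{l=1}^m\Big(U(z^l)+\frac\varepsilon2\sum_\pm\Big|\scal{z^l}{v}\pm\frac y{\sqrt{\varepsilon m}}\Big|^p\Big).
\]
We let $m\to\infty$ and then $\varepsilon\to0$.

The block matrix $A'\oplus\cdots\oplus A'\oplus s$ solves \eqref{eq:A} for this system provided that
\[
A'^{-1}=\sum A'[v_i]^{p/2-1}v_iv_i^T+\varepsilon\rho^{p/2-1}vv^T,\qquad s^{-1}=\rho^{p/2-1},
\]
where $\rho=A'[v]+s/(\varepsilon m)$. By the implicit function theorem, in the parameters $\varepsilon$ and $1/(\varepsilon m)$, there is a solution tending to $(A,1)$. By uniqueness it gives the Lewis matrix. So $y/\sqrt s$ is attainable, and $s\to1$.

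The density of $y$ is proportional to $\Psi(y/\sqrt{\varepsilon m})^m$, where
\[
\Psi(r)=\int_{\R^k}\exp\Big(-U(z)-\frac\varepsilon2\sum_\pm|\scal{z}{v}\pm r|^p\Big)\dd z .
\]
The function $\Psi$ is even, log-concave and $C^2$. As $m\to\infty$, the law of $y$ therefore tends to the centred Gaussian law with inverse variance $-(\log\Psi)''(0)/\varepsilon$. Differentiating under the integral shows that this number tends to $p(p-1)\E|\xi|^{p-2}$ as $\varepsilon\to0$. This proves \eqref{eq:step}.

Let $G$ be standard Gaussian and $\sigma_*=(pm_p)^{-1/p}$. The operation \eqref{eq:step} sends $\sigma G$ to $\sigma'G$, where
\[
\log(\sigma'/\sigma_*)=-\frac{p-2}2\log(\sigma/\sigma_*).
\]
Since $p>4$, the iterates of any $\sigma\ne\sigma_*$ accumulate at both $0$ and $\infty$.

To find such a $\sigma$, apply \eqref{eq:step} to the system with $n=k=1$, for which $\xi$ has density proportional to $e^{-|x|^p}$. We need $\E|\xi|^{p-2}\ne\E|\sigma_*G|^{p-2}$. Note that $\E|\xi|^p=1/p=\E|\sigma_*G|^p$. If the moments of order $p-2$ agreed as well, the difference of the two densities would be orthogonal on $(0,\infty)$ to $1$, $x^{p-2}$ and $x^p$. It would then change sign at least three times. This is impossible, because the logarithm of their ratio is strictly concave in $x^2$. \hfill$\square$

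\section{Global inequalities for volume of sections}

\begin{proof}[Proof of Corollary \ref{cor:lewis}]
In this section we put $d_i(t)=e^{u_i}=w_i^{1-2/p}e^{-2t_i}$. Then $\Pi(t)=\Pi_{d(t)}$ and $w_i=d_iq_i(d)$, and $L$ is proportional to $(\det M_d)^{-1/2}$. With $\nu=1-p/2$, the Lewis equations are
\[
u_i+\nu\log q_i(d)=-pt_i .
\]
We have $\partial\log q_i/\partial u_j=-Q_{ij}$, where $Q_{ij}=\Pi_{ij}^2/w_i$. The matrix $Q$ is stochastic. It is self-adjoint for $\scal{x}{y}_w=\sum w_ix_iy_i$, and positive semidefinite by Schur's product theorem. By the inverse function theorem, $u$ is smooth in $t$, and its derivative in the direction $c$ is
\begin{equation}\label{eq:udot}
\dot u=-2Q_\nu c,\qquad Q_\nu=(1-\nu)(I-\nu Q)^{-1}.
\end{equation}
Hence the derivative of $\log L$ in this direction is $-\frac12\sum w_i\dot u_i=\sum w_ic_i$. Since $\dot w_i=w_i((I-Q)\dot u)_i$,
\[
-\nabla^2\log L\,[c]=2\scal{c}{(I-Q)Q_\nu c}_w .
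\]
The spectrum of $2Q_\nu$ lies between $p$ and $2$, and $\scal{c}{(I-Q)c}_w=\cR_t(c)$. So $\cR_t(c)\le-\nabla^2\log L\,[c]\le4\cR_t(c)$, and Theorem \ref{thm:main}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Let $\rho$ be the correlation of $X_i$ and $X_j$. In \eqref{eq:Kij} put $s=s_is_j$, and let $b=\|X_i\|_2\|X_j\|_2\ge\E s$. Since $1\le p\le2$, H\"older's and Jensen's inequalities give
\[
(b\rho)^{2l}=(\E sr)^{2l}\le\E s^pr^{2l}\cdot\big(\E s^{\frac{2l-p}{2l-1}}\big)^{2l-1}\le b^{2l-p}\,\E s^pr^{2l}.
\]
Thus $K_{ij}\ge p^2b^p\sum\omega_l\rho^{2l}$, which is \eqref{eq:entry}.

For optimality, let $v_1=\varepsilon\theta$ and $v_2=\varepsilon\theta'$, where $\theta,\theta'\in\R^k$ are unit vectors with a fixed nonzero inner product. Choose the other $v_i$ so that $\sum_{i\ge3}|\scal{z}{v_i}|^p$ is within $\varepsilon$ of $1$ on the unit sphere, using Riemann sums for a spherical average. As $\varepsilon\to0$, the law of $z$ tends to the one with density proportional to $e^{-|z|^p}$. This law is rotation invariant, and $|z|^p$ has the gamma distribution with parameter $k/p$. So its normalised two-dimensional marginals become Gaussian as $k\to\infty$, with convergence of moments. The ratio of the first two terms in \eqref{eq:entry} then tends to $1$.

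To prove \eqref{eq:global}, let $\Delta(c)=2\log F(t)-\log F(t+c)-\log F(t-c)$. Suppose first that $c\in[0,1]^n$. For $p\le2$ the matrix $Q_\nu=(1-\nu)\sum_{l\ge0}\nu^lQ^l$ is stochastic, so $\dot u\in[-2,0]^n$ by \eqref{eq:udot}. Lemma \ref{lm:weights} then gives $\cR_{t+rc}(c)\ge e^{-2|r|}\cR_t(c)$. By Theorem \ref{thm:main}(a),
\begin{equation}\label{eq:local}
\Delta(c)=\int_{-1}^1(1-|r|)\cK_{t+rc}(c)\,\dd r\ge\frac{1+e^{-2}}{52}\cR_t(c)\ge\frac1{52}\cR_t(c).
\end{equation}
Next, let $c,c'$ be similarly ordered, that is, $(c_i-c_j)(c_i'-c_j')\ge0$ for all $i,j$. By Lemma \ref{lm:hess} and \eqref{eq:entry}, $\scal{\nabla^2\log F\,c}{c'}\le0$ everywhere. Integrating over the parallelograms at $t$ spanned by $c,c'$ and by $-c,-c'$, we get $\Delta(c+c')\ge\Delta(c)+\Delta(c')$.

For general $c$ we may assume that all $c_i\ge0$, because adding a common constant changes neither side of \eqref{eq:global}. Then $c$ is a finite sum of the similarly ordered vectors $c^l\in[0,1]^n$, where $c_i^l=\min\{(c_i-l)_+,1\}$ and $l=0,1,\ldots$. At most $2+|c_i-c_j|$ of the differences $c_i^l-c_j^l$ are nonzero, so
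\[
\sum_l(c_i^l-c_j^l)^2\ge\frac{(c_i-c_j)^2}{2+|c_i-c_j|}.
\]
Summing \eqref{eq:local} over the vectors $c^l$ gives \eqref{eq:global}.

Finally, let $p>2$ and $H=\{(x,y,x+y,x-y)\}$. The density $f$ of $(|X_1|,|X_2|)$ on $(0,\infty)^2$ satisfies
\[
\partial_x\partial_y\log f=-p(p-1)\big((x+y)^{p-2}-|x-y|^{p-2}\big)<0 .
\]
So the conditional law of $|X_2|$ given $|X_1|=x$ is strictly stochastically decreasing in $x$. Hence $\partial_1\partial_2\log F(0)=p^2\Cov(|X_1|^p,|X_2|^p)<0$.
\end{proof}

\end{document}
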